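\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Div}{div}

\title{The dimension of typical Lipschitz images\\ of measures on metric spaces}
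\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a finite Borel measure on a complete separable metric space. We prove that the image of $\mu$ under a typical $1$-Lipschitz map into $\R^m$ has Hausdorff dimension exactly $\min\{m,\dim_T\mu\}$, where $\dim_T\mu$ counts independent Alberti representations. The upper bound is due to Tak\'a\v{c}, who proved it sharp for strictly convex finite dimensional domains. More precisely, the part of $\mu$ with curves in exactly $d<m$ directions is typically mapped injectively into a $d$-dimensional set. Its image is absolutely continuous with respect to $\Ha^d$, and lives on a set of $\sigma$-finite $\Ha^d$ measure only if this part is rectifiable. We also find all finite dimensional normed targets $V$ for which the upper bound holds. For $d\le1$ every norm works, while for $2\le d<\dim V$ the norm must be Euclidean.
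\end{abstract}

\section{Introduction}

An Alberti representation of a measure is a decomposition of it into measures on curve fragments. The number of independent representations is the number of directions in which the measure has curves. This paper shows that, in every metric space, this number determines the size of the image of the measure under a generic Lipschitz map into a Euclidean space.

Throughout, $(X,\varrho)$ is a complete metric space and $\mu$ is a non-zero finite Borel measure concentrated on a separable subset of $X$. For a finite dimensional normed space $V$, let $\Lip_1(X,V)$ be the complete metric space of bounded $1$-Lipschitz maps with the supremum distance. A property is \emph{typical} if it holds on a residual subset of this space. The space $\R^m$ carries the Euclidean norm.

Let $d_\mu\colon X\to\{0,1,\dots,\infty\}$ be the least Borel function, up to null sets, such that $d_\mu\geq k$ a.e.\ on every Borel set on which $\mu$ has $k$ independent Alberti representations (see Subsection \ref{SS:alberti}). The \emph{tangential dimension} $\dim_T\mu$ is the essential supremum of $d_\mu$; compare \cite[Section 2]{T}. If $\mu$ lives on a set with a $d$-dimensional weak tangent field, then $\dim_T\mu\le d$. We write $\dim_H\nu$ for the least Hausdorff dimension of a set of full $\nu$-measure. Our starting point is the following result, which builds on the non-linear projection theorem of Bate \cite{B}.

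\begin{theorem}[Tak\'a\v{c} {\cite[Theorem 1.4, Corollary 1.6 and Section 4]{T}}]\label{T:takac}
A typical $f\in\Lip_1(X,\R^m)$ satisfies $\dim_Hf_\#\mu\le\dim_T\mu$. If $X$ is a Euclidean space, then the set of $f$ with $\dim_Hf_\#\mu\geq\min\{m,\dim_T\mu\}$ has non-empty interior.
\end{theorem}

The second statement is proved in \cite{T} by showing that perturbations of the identity of a strictly convex space almost preserve the directions of curves. This is false without strict convexity, and the converse in general metric spaces is left open there.

\subsection{Degeneration of Jacobians in the square}

An example shows what makes the lower bound delicate. It is an instance of a phenomenon found by Bate and Tak\'a\v{c} \cite[Theorem 1.2]{BT}.

\begin{proposition}
Let $X=[0,1]^2$ with the maximum norm. If $f_k\in\Lip_1(X,\R^2)$ converge to the map $(x,y)\mapsto(x,0)$, then $\det Df_k\to0$ in $L^2$.
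\end{proposition}
\begin{proof}
We have $|\partial_xf_k\pm\partial_yf_k|\le1$, so $|\partial_xf_k|^2+|\partial_yf_k|^2\le1$ by the parallelogram law. Since $\partial_xf_k$ converges weakly to a unit vector, $\partial_yf_k\to0$ in $L^2$.
\end{proof}

Hence no quantitative lower bound on the Jacobian is typical, even for Lebesgue measure. It is asked in \cite[Section 1]{BT} whether $f_\#(\Ha^n_{|E})\ll\Ha^n$ nevertheless holds for a typical $f$ whenever $E\subset X$ is $n$-rectifiable and $m\geq n$.

\subsection{Typical images in metric spaces}

A \emph{gauge} is a continuous non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, and $\Ha^h$ is the corresponding Hausdorff measure. A measure is \emph{$d$-rectifiable} if it is absolutely continuous with respect to $\Ha^d$ and is concentrated on countably many Lipschitz images of subsets of $\R^d$. Here is our main theorem.

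\begin{theorem}\label{T:main}
Let $m\geq1$. There are disjoint $\sigma$-compact sets $S_0,\dots,S_m$ covering $\mu$-almost all of $X$, with $\min\{m,d_\mu\}=d$ on $S_d$, such that a typical $f\in\Lip_1(X,\R^m)$ has the following properties.
\begin{enumerate}
\item\label{M:ac} $f_\#(\mu_{|S_d})\ll\Ha^d$ for every $d\le m$.
\item\label{M:dim} $\dim_Hf(S_d)\le d$ for every $d\le m$.
\item\label{M:inj} $f$ is injective on $S_0\cup\dots\cup S_{m-1}$.
\item\label{M:rect} If $d<m$ and $N\subset\R^m$ is a Borel set of $\sigma$-finite $\Ha^d$ measure, then the restriction of $\mu$ to $S_d\cap f^{-1}(N)$ is $d$-rectifiable.
\end{enumerate}
Moreover, for each gauge $h$ with $\liminf_{t\to0}h(t)/t^d=0$, a typical $f$ satisfies $\Ha^h(f(S_d))=0$.
\end{theorem}

For any other gauge, $\Ha^h$ dominates a multiple of $\Ha^d$, so \ref{M:ac} gives $\Ha^h(f(S_d))>0$ whenever $\mu(S_d)>0$. Thus the theorem decides every gauge. By \ref{M:rect}, the typical image of $\mu_{|S_d}$, $d<m$, lives on a set of $\sigma$-finite $\Ha^d$ measure if and only if $\mu_{|S_d}$ is $d$-rectifiable. Note also that the discarded null set does not depend on $f$, whereas it may in Theorem \ref{T:takac}.

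The stable dimension $\dim_H^{\rm stable}\mu$ of \cite[(1.2)]{T} is the supremum over $m$ of the infimum of those $s$ for which $\{f:\dim_Hf_\#\mu\le s\}$ is dense in $\Lip_1(X,\R^m)$. Both of the problems above are settled by the next statement.

\begin{corollary}\label{C:main}
\begin{enumerate}
\item A typical $f\in\Lip_1(X,\R^m)$ satisfies
\[
\dim_Hf_\#\mu=\min\{m,\dim_T\mu\},
\]
and the inequality ``$\geq$'' holds on an open dense set. In particular, $\dim_H^{\rm stable}\mu=\dim_T\mu$.
\item If $E\subset X$ is $n$-rectifiable and $m\geq n$, then a typical $f\in\Lip_1(X,\R^m)$ satisfies $f_\#(\Ha^n_{|E})\ll\Ha^n$.
\end{enumerate}
\end{corollary}

Finally, we ask whether the Euclidean norm on the target is needed. In \cite{T} the upper bound is obtained for Euclidean targets and, when $d=0$, for targets with a $1$-unconditional basis. The complete answer is as follows.

\begin{theorem}\label{T:targets}
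Let $V$ be a finite dimensional normed space and $d\geq0$ an integer. The following are equivalent.
\begin{enumerate}
\item For every $X$ and every $\mu$ with $\dim_T\mu\le d$, a typical $f\in\Lip_1(X,V)$ satisfies $\dim_Hf_\#\mu\le d$.
\item Either $d\le1$, or $d\geq\dim V$, or the norm of $V$ comes from an inner product.
\end{enumerate}
\end{theorem}

So in dimension at least three, the formula of Corollary \ref{C:main} characterises Euclidean targets. The same construction shows that Bate's projection theorem is false for the target $\ell_\infty^4$ (Corollary \ref{C:linfty}). We do not study the lower bound for non-Euclidean targets.

\subsection{Related results and methods}

Our upper bound uses the flat approximation of Bate \cite[Proposition 3.5]{B} and Tak\'a\v{c}'s idea of composing it with a shifted staircase function \cite[Section 3]{T}. To this we add an average over separated scales, which restores the Lipschitz constant for any norm. Such averages, like the logarithmic cut-off used below, are familiar from the theory of Lipschitz spaces; compare \cite{Kal}. Overlaps of images of rectifiable sets were studied in \cite{BT}.

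For the lower bound we differentiate along Alberti representations, as in Schioppa \cite{S}. The resulting tangent field is a version of the decomposability bundle of Alberti and Marchese \cite{AM}. The material of Subsection \ref{SS:rank} is close to \cite{BES,CES} and is not claimed as new. The use of continuity points of the derivative comes from Kirchheim's approach to differential inclusions \cite{K}. The main new step is Lemma \ref{L:rigid}. We take an oscillation of the largest possible energy and use the parallelogram law to turn all of it in one prescribed direction of the target. By maximality, nearby maps cannot undo this, however small the oscillation is.

Theorem \ref{T:main}\ref{M:rect} rests on a rectifiability criterion for charts with countable fibres, Theorem \ref{T:rect}. It implies the theorem of Bate and Weigt \cite{BW} that a set of finite $\Ha^d$ measure with $d$ independent Alberti representations is rectifiable. We do not use their theorem. Like them, we fill the gaps of curve fragments and apply the singular integral estimate of Allard \cite{All} and De Philippis and Rindler \cite{DR}.

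\subsection{Structure of the paper}

Section \ref{S:prel} introduces the rank of a Lipschitz map with respect to $\mu$. Section \ref{S:squash} proves the upper bounds and injectivity, and Section \ref{S:rank} shows that a typical map has maximal rank. Section \ref{S:rect} contains the rectifiability criterion and completes the proofs of Theorem \ref{T:main} and Corollary \ref{C:main}. Theorem \ref{T:targets} is proved in Section \ref{S:targets}.

\section{Preliminaries}\label{S:prel}

We first fix notation, then record two gluing lemmas and the results we need on Alberti representations.

\subsection{Conventions}

Balls $B(x,r)$ and neighbourhoods $B(E,r)$ are open. When a pair of points $x,y$ is under discussion, $\Delta u$ means $u(x)-u(y)$. The measure $\mu$ is inner regular by compact sets. We compute the content $\Ha^h_\infty$ with open covers. It has the same null sets as $\Ha^h$, and for compact $E$ the functional $f\mapsto\Ha^h_\infty(f(E))$ is upper semi-continuous on $\Lip_1(X,V)$. We also use that a real lower semi-continuous function on a metric space is continuous at every point of a residual set.

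\subsection{Gluing Lipschitz maps}

If $\tilde g=f+\chi(g-f)$ with $\chi$ scalar, then
\begin{equation}\label{E:glue}
\Delta\tilde g=\chi(y)\Delta g+(1-\chi(y))\Delta f+(\Delta\chi)\,(g-f)(x).
\end{equation}
The first lemma is a form of \cite[Lemma 4.6]{B}.

\begin{lemma}\label{L:patch}
Let $U_1,\dots,U_n\subset X$ be disjoint open sets and let $E_i\subset U_i$ be compact. There is $\Lambda$, depending only on these sets, with the following property. If $f\colon X\to V$ and $g_i\colon U_i\to V$ are $L$-Lipschitz and $\|g_i-f\|\le\delta$ on $U_i$, then there is an $(L+\Lambda\delta)$-Lipschitz $g\colon X\to V$ with $\|g-f\|_\infty\le\delta$ and $g=g_i$ near $E_i$.
\end{lemma}
\begin{proof}
Choose $\Lambda$ and $\frac\Lambda2$-Lipschitz functions $\chi_i\colon X\to[0,1]$, equal to $1$ near $E_i$ and to $0$ outside $U_i$. Put $g=f+\sum_i\chi_i(g_i-f)$. If $x,y$ lie in the same $U_i$, use \eqref{E:glue}. Otherwise $\|g-f\|\le\frac\Lambda2\delta\varrho(x,y)$ at both points.
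\end{proof}

\begin{lemma}\label{L:log}
For every $\eps>0$ there is $\delta>0$ with the following property. If $f,g\colon X\to V$ are $1$-Lipschitz and $\|f-g\|\le\delta$ on a non-empty set $K$, then there is a $(1+\eps)$-Lipschitz $\tilde g\colon X\to V$ with $\tilde g=g$ on $K$ and $\|\tilde g-f\|_\infty\le\eps$.
\end{lemma}
\begin{proof}
Let $\delta<R=\eps/3$ and $a=\max\{\delta,\dist(\cdot,K)\}$, so that $\|g-f\|\le3a$. Put $\chi=\log^+(R/a)/\log(R/\delta)$ and $\tilde g=f+\chi(g-f)$. If $a(x)\le a(y)$, then $|\Delta\chi|\le\varrho(x,y)/(a(x)\log(R/\delta))$. By \eqref{E:glue}, $\Lip(\tilde g)\le1+3/\log(R/\delta)$.
\end{proof}

\subsection{Curve fragments and Alberti representations}\label{SS:alberti}

A \emph{fragment} is a $1$-Lipschitz map $\gamma$ into $X$ from a non-empty compact set $\dom\gamma\subset[0,1]$. Let $\Gamma$ be the space of fragments in $\spt\mu$, with the Hausdorff distance of graphs. For Lipschitz $F\colon X\to V$, the derivative $(F\circ\gamma)'(t)$ exists for a.e.\ $t\in\dom\gamma$ and is a Borel function of $(\gamma,t)$. Restricting fragments to the preimage of a compact set is a Borel operation. See \cite{B15,BW} for these facts. A Borel map $\tau$ from a Borel set $B$ to the subspaces of $V$ is a \emph{weak tangent field for $F$ on $B$} if, for every fragment $\gamma$, we have $(F\circ\gamma)'(t)\in\tau(\gamma(t))$ for a.e.\ $t\in\gamma^{-1}(B)$.

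A \emph{cone} is a set $\{v\in\R^n:\langle v,w\rangle\geq(1-\theta)|v|\}$ with $|w|=1$ and $0<\theta<1$. Cones are \emph{independent} if every choice of one non-zero vector from each is linearly independent. For a finite Borel measure $\eta$ on $\Gamma$, let $\bar\eta$ be the restriction of $\eta\times\Le^1$ to $\{(\gamma,t):t\in\dom\gamma\}$, and let $\beta_\eta$ be the image of $\bar\eta$ under $(\gamma,t)\mapsto\gamma(t)$. We call $\eta$ an \emph{Alberti representation of $\mu_{|A}$ in the $F$-direction of a cone $C$} if
\[
\mu_{|A}\ll\beta_\eta\qquad\text{and}\qquad(F\circ\gamma)'(t)\in C\setminus\{0\}\quad\text{$\bar\eta$-a.e.}
\]
Representations are \emph{$F$-independent} if they are in the $F$-directions of independent cones, and \emph{independent} if this holds for some Lipschitz $F\colon X\to\R^n$. Some authors use only biLipschitz fragments. This makes no difference, since $F\circ\gamma$ is biLipschitz on countably many compact sets covering almost all of $\{(F\circ\gamma)'\neq0\}$.

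We use three published results about these objects.

\begin{lemma}[{\cite[Corollary 5.8]{B15}}]\label{L:onerep}
Let $F\colon X\to\R^n$ be Lipschitz and $C$ a cone. There is a Borel set $A_C\subset\spt\mu$ such that $\mu_{|A_C}$ has an Alberti representation in the $F$-direction of $C$, and $\Ha^1(\gamma(\dom\gamma)\setminus A_C)=0$ for every biLipschitz $\gamma\in\Gamma$ with $(F\circ\gamma)'\in C\setminus\{0\}$ a.e.
\end{lemma}

\begin{theorem}[{\cite[Corollary 1.12]{DR}, \cite[Lemma 3.2]{DMR}}]\label{T:DR}
A finite measure on $\R^k$ with $k$ Alberti representations that are independent with respect to the identity map is absolutely continuous with respect to $\Le^k$.
\end{theorem}

\begin{proposition}[{\cite[Proposition 3.5]{B}}]\label{P:flat}
Let $f\colon X\to V$ be $1$-Lipschitz, $W\subset V$ a subspace and $0<\sigma<1$. Suppose that a compact set $K$ meets in an $\Ha^1$-null set every fragment $\gamma$ with
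\[
\dist((f\circ\gamma)',W)\geq\sigma\|(f\circ\gamma)'\|>0\quad\text{a.e.}
\]
Let $T\in V^*$ vanish on $W$ and let $\delta>0$. Then there are $r_0>0$ and a $4\|T\|$-Lipschitz $v\colon X\to\R$ such that $|v-T\circ f|<\delta$, and $|\Delta v|\le3\sigma\|T\|\varrho(x,y)$ for all $x,y\in K$ with $\varrho(x,y)<r_0$.
\end{proposition}

\subsection{Derivatives and rank}\label{SS:rank}

Let $\eta$ be a finite Borel measure on $\Gamma$ and disintegrate $\bar\eta=\int\bar\eta_x\,d\beta_\eta(x)$ over the map $(\gamma,t)\mapsto\gamma(t)$. Choose a Borel set $A_\eta$ on which $\mu\ll\beta_\eta$ and off which $\mu\perp\beta_\eta$. For Lipschitz $F\colon X\to V$ define, $\mu$-a.e.,
\[
\partial_\eta F(x)=\mathbf 1_{A_\eta}(x)\int(F\circ\gamma)'(t)\,d\bar\eta_x(\gamma,t).
\]
The operator $\partial=\partial_\eta$ is linear, satisfies $\|\partial F\|\le\Lip(F)$, and has the following properties.
\begin{enumerate}[label={\rm(D\arabic*)}]
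\item\label{D:loc} If $\tau$ is a weak tangent field for $F$ on $B$, then $\partial F\in\tau$ a.e.\ on $B$. In particular, if $F(B)$ lies in a translate of a subspace $W$, then $\partial F\in W$ a.e.\ on $B$.
\item\label{D:saw} Let $z_\delta(t)=\dist(t,2\delta\Z)$. Then $|\partial(z_\delta\circ u)|=|\partial u|$ a.e.\ for every real Lipschitz $u$.
\item\label{D:weak} If $F_k\to F$ pointwise on $\spt\mu$ with bounded Lipschitz constants, then $\partial F_k\to\partial F$ weakly in $L^2(\mu)$.
\end{enumerate}
Property \ref{D:loc} follows from the definition. It implies \ref{D:saw}, as $z_\delta\circ u=\pm u+\text{const}$ on each set $\{j\delta\le u\le(j+1)\delta\}$. For \ref{D:weak}, write $\int\xi\,\partial F\,d\mu=\int\omega\,(F\circ\gamma)'\,d\bar\eta$, where $\omega\in L^1(\bar\eta)$ depends on $\xi$ but not on $F$. For each $\gamma$, extending affinely over the gaps of $\dom\gamma$ shows that $(F_k\circ\gamma)'\to(F\circ\gamma)'$ weakly$^*$ in $L^\infty(\dom\gamma)$. Dominated convergence completes the argument. The three properties pass to finite linear combinations of such operators with bounded Borel coefficients.

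\begin{lemma}\label{L:countable}
There is a sequence $\partial_j=\partial_{\eta_j}$ such that $|\partial_\eta u|\le\sup_j|\partial_ju|$ a.e., for every $\eta$ and every real Lipschitz $u$.
\end{lemma}
\begin{proof}
The real $1$-Lipschitz functions on $\spt\mu$ form a separable metrisable space under pointwise convergence. For a finite set $J$ of measures on $\Gamma$, the functional $I_J(u)=\int\max_{\eta\in J}|\partial_\eta u|\,d\mu$ is lower semi-continuous by \ref{D:weak} and convexity. For each rational $q$, countably many of the open sets $\{I_J>q\}$ have the same union as all of them. Let $(\eta_j)$ list the measures occurring in these countable families. Then $\sup_JI_J(u)=\int\sup_j|\partial_ju|\,d\mu$ for every $u$. Take $J=\{\eta,\eta_1,\dots,\eta_n\}$ and let $n\to\infty$.
\end{proof}

We fix this sequence and set
\[
\tau_F(x)=\spn\{\partial_jF(x):j\in\N\},\qquad\rk F(x)=\dim\tau_F(x).
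\]
Apply Lemma \ref{L:countable} to $T\circ F$ for a countable dense set of $T\in V^*$. By continuity, at almost every point $|T\partial_\eta F|\le\sup_j|T\partial_jF|$ for all $T$. Hence $\partial_\eta F\in\tau_F$ a.e., for every $\eta$.

\begin{lemma}\label{L:rank}
Let $F\colon X\to\R^n$ be Lipschitz and $k\geq1$.
\begin{enumerate}
\item $\tau_F$ is a weak tangent field for $F$ on a Borel set of full measure.
\item If $\mu_{|A}$ has $k$ $F$-independent Alberti representations, then $\rk F\geq k$ a.e.\ on $A$. Conversely, countably many such sets $A$ cover almost all of $\{\rk F\geq k\}$.
\end{enumerate}
Consequently $d_\mu$ is the essential supremum of the family of all functions $\rk F$.
\end{lemma}
\begin{proof}
Fix a countable family $\mathcal Q$ of cones such that every non-zero vector lies in arbitrarily narrow members of $\mathcal Q$. With $A_C$ from Lemma \ref{L:onerep}, let $\Sigma(x)$ be the set of $v\neq0$ such that $x\in A_C$ whenever $v\in C\in\mathcal Q$. For every $\gamma\in\Gamma$,
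\begin{equation}\label{E:sigma}
(F\circ\gamma)'(t)\in\Sigma(\gamma(t))\cup\{0\}\quad\text{for a.e.\ }t.
\end{equation}
Indeed, otherwise there are $C\in\mathcal Q$ and a compact set of positive measure on which $\gamma$ is biLipschitz, avoids $A_C$, and satisfies $(F\circ\gamma)'\in C\setminus\{0\}$. This contradicts the choice of $A_C$.

Averaging \eqref{E:sigma} gives $\tau_F\subset\spn\Sigma$ a.e. On the other hand, if $\eta$ represents $\mu_{|A}$ in the $F$-direction of $C$, then $\partial_\eta F\in C\setminus\{0\}$ a.e.\ on $A$. So $\tau_F$ meets $C\setminus\{0\}$ a.e.\ on $A$. This proves the first part of (ii). Applied to the sets $A_C$, it also gives $\Sigma\subset\tau_F$ a.e. Now (i) follows from \eqref{E:sigma}. Finally, at almost every $x$ with $\rk F(x)\geq k$, the set $\Sigma(x)$ contains $k$ independent vectors. Thus $x\in A_{C_1}\cap\dots\cap A_{C_k}$ for some independent $C_1,\dots,C_k\in\mathcal Q$.
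\end{proof}

\begin{lemma}\label{L:ac}
If $F\colon X\to\R^n$ is Lipschitz and $\rk F\geq k$ a.e.\ on a Borel set $B$, then $F_\#(\mu_{|B})\ll\Ha^k$.
\end{lemma}
\begin{proof}
We may assume that $k\geq1$ and $\Lip(F)\le1$. If the claim fails, there are a compact $K\subset B$ of positive measure with $\Ha^k(F(K))=0$ and a coordinate projection $p\colon\R^n\to\R^k$ such that $g=p\circ F$ has rank $k$ on $K$. The measure $\nu=g_\#(\mu_{|K})$ is singular. By Theorem \ref{T:DR} and Lemma \ref{L:rank} applied to $\nu$, the identity has a weak tangent field $\tau$ of dimension less than $k$ on a Borel set $Z$ of full $\nu$-measure. Then $\tau\circ g$ is a weak tangent field for $g$ on $g^{-1}(Z)$. By \ref{D:loc}, $\rk g<k$ a.e.\ on $K$, a contradiction.
\end{proof}

\section{Perturbations into finite unions of planes}\label{S:squash}

This section proves the upper bounds. We fix $V$ and $0\le d<m=\dim V$, and assume that
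\begin{equation}\label{E:proj}
\text{every $d$-dimensional subspace of $V$ is the range of a projection of norm at most $1$.}
\end{equation}
This holds if $V$ is Euclidean. By the Hahn--Banach theorem, it also holds for every $V$ if $d\le1$.

\subsection{Construction of the perturbation}

For Euclidean $V$ the next result is essentially in \cite[Section 3]{T}. In Section \ref{S:rank} we shall need its conclusion on open sets.

\begin{proposition}\label{P:squash}
Let $f\in\Lip_1(X,V)$ satisfy $\rk f\le d$ a.e.\ on a Borel set $A$, and let $\eps>0$. There are $g\colon X\to V$, disjoint open sets $U_1,\dots,U_n$ and compact sets $E_i\subset A\cap U_i$ such that
\[
\Lip(g)<1,\qquad\|g-f\|_\infty<\eps,\qquad\mu\Big(A\setminus\bigcup_iE_i\Big)<\eps,
\]
and each $g(U_i)$ lies in an affine $d$-plane.
\end{proposition}
\begin{proof}
Constants $c,C>0$ depend only on $V$. Since $f$ is bounded, we may rescale at the end. It therefore suffices, for each $N\in\N$, to prove the statement with $\Lip(g)\le1+C/N$ in place of $\Lip(g)<1$. Fix $0<\sigma<1/2$ with $2mN\sigma\mu(X)<\eps/2$.

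By Lemma \ref{L:rank} and compactness of the Grassmannian, all of $A$ but measure $\eps/2$ is covered by finitely many disjoint compact sets $K\subset A$ of the following kind. The field $\tau_f$ is a weak tangent field on $K$, and there is a $d$-dimensional subspace $W$ with $\dist(v,W)<\sigma\|v\|$ whenever $x\in K$ and $0\neq v\in\tau_f(x)$. Thus Proposition \ref{P:flat} applies to $K$. By Lemma \ref{L:patch}, it is enough to treat one such $K$, provided that we lose measure at most $2mN\sigma\mu(K)$ and can make $\|g-f\|_\infty$ arbitrarily small.

Let $P$ be a projection onto $W$ with $\|P\|\le1$, and let $Q=\operatorname{Id}-P$. In a fixed basis $b_1,\dots,b_m$ of $V$ write $Q=\sum_iT_i(\cdot)b_i$. Each $T_i$ vanishes on $W$ and $\|T_i\|\le C$.

\emph{Step 1: one scale.} Let $K'\subset K$ be compact and $\delta>0$. We claim that there are a compact $E\subset K'$ with $\mu(K'\setminus E)\le2m\sigma\mu(K)$, a radius $0<r\le\delta$, and $p\colon X\to V$ such that
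\begin{equation}\label{E:onescale}
\begin{gathered}
\Lip(p)\le C,\qquad\|p\|_\infty\le C\delta,\qquad p=0\text{ outside }B(E,2\delta),\\
p+Qf\text{ is constant on }B(z,r)\text{ for each }z\in E.
\end{gathered}
\end{equation}
Apply Proposition \ref{P:flat} to each $T_i$ to get functions $v_i$ and a common $r_0$. Put $R=\min\{r_0,\delta\}$. By averaging, there is $t_i\in[0,1]$ such that
\[
\mu(\{x\in K':\dist(v_i(x)/R-t_i,\Z)<\sigma\})\le2\sigma\mu(K).
\]
Remove these $m$ sets from $K'$ to obtain $E$. On $E$ define $q_i=R(\lfloor v_i/R-t_i\rfloor+t_i)$ and $q=\sum_iq_ib_i$. Then $|q_i-v_i|\le R$. If $q_i(x)\neq q_i(y)$, then $|\Delta v_i|\geq2\sigma R$. So either $\varrho(x,y)\geq r_0$ or $C\sigma\varrho(x,y)\geq2\sigma R$, and in both cases $\varrho(x,y)\geq cR$, with $c\le1$. It follows that $|\Delta q_i|\le|\Delta v_i|+2R\le C\varrho(x,y)$.

Put $r=cR/4$ and extend $q$ to be constant on each ball $B(z,r)$, $z\in E$. This at most doubles its Lipschitz constant. On $B(E,r)$ the map $q-Qf$ is $C$-Lipschitz and bounded by $C\delta$. Extend it coordinatewise to $X$ with bounds of the same form, and multiply by a $\delta^{-1}$-Lipschitz cut-off equal to $1$ on $B(E,\delta)$ and to $0$ outside $B(E,2\delta)$. The result is the required $p$.

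\emph{Step 2: averaging over scales.} Put $K_0=K$ and take any $\delta_1>0$. For $j=1,\dots,N$, apply Step 1 to $K_{j-1}$ and $\delta_j$ to get $K_j\subset K_{j-1}$, $r_j$ and $p_j$, and put $\delta_{j+1}=r_j/(N+3)$. Define
\[
g=\frac1N\sum_{j=1}^N(f+p_j).
\]
Then $\|g-f\|_\infty\le C\delta_1$ and $\mu(K\setminus K_N)\le2mN\sigma\mu(K)$. The map $g-Pf$ is constant on each ball $B(z,r_N)$, $z\in K_N$, and by compactness only finitely many constants occur. Grouping the balls by this constant gives the sets $U_i$, and we put $E_i=K_N\cap U_i$.

It remains to bound $\Lip(g)$. Fix $x,y\in X$. Call $j$ \emph{active} if $\varrho(x,y)\le N\delta_j$ and $\Delta p_j\neq0$. If $j$ is not active, then $\|\Delta(f+p_j)\|\le(1+C/N)\varrho(x,y)$ by \eqref{E:onescale}. Suppose that $J$ is the largest active index. Then $x,y\in B(z,(N+3)\delta_J)$ for some $z\in K_J$. For $j<J$ we have $z\in K_j$ and $x,y\in B(z,r_j)$, so
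\[
\|\Delta(f+p_j)\|=\|P\Delta f\|\le\varrho(x,y).
\]
The single term with $j=J$ is at most $(1+C)\varrho(x,y)$. Averaging gives $\Lip(g)\le1+C/N$.
\end{proof}

\subsection{Residuality with a fixed exceptional set}

\begin{theorem}\label{T:upper}
Assume \eqref{E:proj} and let $A=\{d_\mu\le d\}$. There is a Borel set $S\subset A$ with $\mu(A\setminus S)=0$ and the following property. For every gauge $h$ with $\liminf_{t\to0}h(t)/t^d=0$, a typical $f\in\Lip_1(X,V)$ is injective on $S$ and satisfies $\Ha^h(f(S))=0$. In particular, typically $\dim_Hf(S)\le d$.
\end{theorem}
\begin{proof}
The last claim follows by taking $h(t)=t^d/\log(e+1/t)$. It suffices to prove the rest with $A$ replaced by a non-empty compact $K\subset A$. Indeed, we can then exhaust almost all of $A$ by an increasing sequence of compact sets and take the lower limit of the resulting sets $S$.

Call a pair $(g,E)$ \emph{$j$-good} if $E\subset K$ is compact, $\mu(K\setminus E)<2^{-j}$, the set $g(E)$ lies in finitely many affine $d$-planes, and
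\begin{equation}\label{E:sep}
g(x)\neq g(y)\quad\text{whenever $x,y\in E$ and $\varrho(x,y)\geq1/j$.}
\end{equation}
The maps belonging to a $j$-good pair are dense in $\Lip_1(X,V)$. To see this, take $g$ and $E_i$ from Proposition \ref{P:squash}, with $g(E_i)$ contained in a $d$-plane $\Pi_i$. With an arbitrarily small loss of measure, subdivide the $E_i$ into disjoint compact sets of diameter less than $1/j$. Since $d<m$, Fubini's theorem shows that for almost every choice of vectors $a_i\in V$, the sets
\[
\{x\in E_i:g(x)+a_i\in\Pi_l+a_l\},\qquad i\neq l,
\]
are $\mu$-null. For small $a_i$, Lemma \ref{L:patch} gives a $1$-Lipschitz map close to $g$ and equal to $g+a_i$ on $E_i$. Removing the null sets and passing to a compact subset gives a $j$-good pair.

The space $C(K,V)$ is separable. So there are $j$-good pairs $(g_j,E^j)$, $j\in\N$, with $g_j\in\Lip_1(X,V)$, such that every $f\in\Lip_1(X,V)$ is the uniform limit on $K$ of a subsequence of $(g_j)$. Put $S=\bigcup_n\bigcap_{j\geq n}E^j$. Then $\mu(K\setminus S)=0$.

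Given $h$, let $\mathcal O_j$ be the open set of $f$ that satisfy \eqref{E:sep} on $E^j$ and $\Ha^h_\infty(f(E^j))<1/j$. Given any $f$ and $\eps>0$, Lemma \ref{L:log} provides, for infinitely many $j$, a $(1+\eps)$-Lipschitz $\tilde g$ within $\eps$ of $f$ and equal to $g_j$ on $K$. Since $d$-planes are $\Ha^h$-null, $\tilde g/(1+\eps)\in\mathcal O_j$. Hence $\bigcup_{j\geq n}\mathcal O_j$ is dense for every $n$, and a typical $f$ lies in infinitely many $\mathcal O_j$. Such an $f$ is injective on $S$ and maps each $\bigcap_{j\geq n}E^j$ to an $\Ha^h$-null set.
\end{proof}

\section{The rank of a typical map with Euclidean target}\label{S:rank}

In this section $\mathcal X=\Lip_1(X,\R^m)$. Our aim is to show that a typical $f\in\mathcal X$ has rank $\min\{m,d_\mu\}$ almost everywhere. Where the rank is smaller, we flatten $f$ by Proposition \ref{P:squash} and then add a derivative normal to the resulting planes. The difficulty is to make this derivative survive the passage to a nearby typical map.

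\subsection{Oscillations of maximal energy}

\begin{lemma}\label{L:rigid}
Let $F\in\mathcal X$ with $\Lip(F)<1$. Let $U_1,\dots,U_n$ be disjoint open sets, $E_i\subset U_i$ compact sets, and $e_i$ unit vectors such that $\langle F,e_i\rangle$ is constant on $U_i$. Put $E=\bigcup_iE_i$ and $e=e_i$ on $E_i$. Let $\partial$ be a finite linear combination of the $\partial_j$ with bounded Borel coefficients. Suppose that, for some Lipschitz $\varphi\colon X\to\R^m$,
\[
\partial F=0\quad\text{and}\quad\partial\varphi\neq0\qquad\text{a.e.\ on }E.
\]
Then for every dense set $\mathcal C\subset\mathcal X$ there are a function $b>0$ on $E$ and maps $f_k\in\mathcal C$ converging to $F$ such that
\[
|\partial f_k|^2\to b\quad\text{and}\quad\langle\partial f_k,e\rangle^2\to b\qquad\text{in measure on }E.
\]
\end{lemma}
\begin{proof}
All derivatives below are uniformly bounded. We work in a large closed ball of the separable space $L^2(\mu_{|E})$, on which the weak topology is compact and metrisable.

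\emph{Step 1: the choice of $b$.} Let $\mathcal B$ be the set of weak limits of $|\partial g_k|^2$ along sequences $g_k\to F$ in $\mathcal X$. By a diagonal argument, $\mathcal B$ is weakly compact. Choose $c>0$ with $\Lip(F)+c\Lip(\varphi)\le1$. By \ref{D:saw}, the maps
\[
F+c\,(z_{1/k}\circ\varphi_1,\dots,z_{1/k}\circ\varphi_m)
\]
show that $b_0=c^2|\partial\varphi|^2$ belongs to $\mathcal B$. Among the elements of $\mathcal B$ that are at least $b_0$, choose $b$ with the largest integral. Then $b>0$ a.e., and
\begin{equation}\label{E:max}
a\geq0\ \text{ and }\ b+a\in\mathcal B\quad\Longrightarrow\quad a=0.
\end{equation}

\emph{Step 2: turning the oscillation towards $e$.} We construct $\tilde f_k\to F$ in $\mathcal X$ with
\begin{equation}\label{E:normal}
\langle\partial\tilde f_k,e\rangle^2\to b\quad\text{in measure on }E.
\end{equation}
Take $g_l\to F$ in $\mathcal X$ with $|\partial g_l|^2\to b$ weakly. By \ref{D:weak}, $\partial g_l\to0$ weakly. Fix $k$ and apply Mazur's lemma to the pairs $(\partial g_l,|\partial g_l|^2)$. It gives a finite convex combination $G=\sum_l\lambda_lg_l$ with
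\[
\|G-F\|_\infty<\frac1k,\qquad\|\partial G\|_{2}<\frac1k,\qquad\Big\|\sum_l\lambda_l|\partial g_l|^2-b\Big\|_{2}<\frac1k.
\]
Let $H=(\sqrt{\lambda_l}\,(g_l-G))_l$, a map into a Euclidean space of large dimension. The variance identity gives
\begin{gather}
|\Delta G|^2+|\Delta H|^2=\sum_l\lambda_l|\Delta g_l|^2\le\varrho(x,y)^2,\label{E:var1}\\
|\partial H|^2=\sum_l\lambda_l|\partial g_l|^2-|\partial G|^2.\label{E:var2}
\end{gather}
Choose finitely many disjoint compact sets $K_\alpha\subset E$, covering all of $E$ but measure $1/k$, and unit vectors $\xi_\alpha$ with $\langle\partial H,\xi_\alpha\rangle\geq(1-1/k)|\partial H|$ on $K_\alpha$. By \eqref{E:var1}, each of the maps
\[
(G,z_\delta\circ\langle H,\xi_\alpha\rangle)\colon X\to\R^{m+1}
\]
is $1$-Lipschitz, and it is within $\delta$ of $(G,0)$. For small $\delta$, Lemma \ref{L:patch} glues these maps to $(G,0)$, and its construction leaves the component $G$ unchanged. We obtain $u\colon X\to\R$ such that $|u|\le1/k$, the map $(G,u)$ is $(1+1/k)$-Lipschitz, and $u=z_\delta\circ\langle H,\xi_\alpha\rangle$ on $K_\alpha$. We now write $G_k,u_k$ for $G,u$. By \ref{D:loc}, \ref{D:saw} and \eqref{E:var2}, $|\partial u_k|^2\to b$ in measure on $E$.

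Let $P_i$ be the orthogonal projection onto $e_i^\perp$. On $U_i$ consider
\[
F+P_i(G_k-F)+u_ke_i=P_iG_k+u_ke_i+\text{const}.
\]
This map is $(1+1/k)$-Lipschitz and within $2/k$ of $F$. Glue these maps to $F$ by Lemma \ref{L:patch}, whose constant $\Lambda$ is now independent of $k$, and divide by $L_k=1+(1+2\Lambda)/k$. This gives $\tilde f_k\to F$ in $\mathcal X$ with $\langle\partial\tilde f_k,e\rangle=\partial u_k/L_k$ a.e.\ on $E$, which proves \eqref{E:normal}.

\emph{Step 3: stability.} By \ref{D:weak}, we can choose $f_k\in\mathcal C$ so close to $\tilde f_k$ that $f_k\to F$ and $\langle\partial\tilde f_k,\partial f_k-\partial\tilde f_k\rangle\to0$ weakly. We have
\[
|\partial f_k|^2=\langle\partial\tilde f_k,e\rangle^2+a_k+2\langle\partial\tilde f_k,\partial f_k-\partial\tilde f_k\rangle,
\]
where
\[
a_k=\big(|\partial\tilde f_k|^2-\langle\partial\tilde f_k,e\rangle^2\big)+|\partial f_k-\partial\tilde f_k|^2
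\]
is a sum of two non-negative terms. If $a$ is a weak limit point of $(a_k)$, then $b+a\in\mathcal B$, so $a=0$ by \eqref{E:max}. Hence both terms of $a_k$ tend to $0$ in $L^1$. Together with \eqref{E:normal}, this proves the lemma.
\end{proof}

\subsection{Residuality of maximal rank}

\begin{theorem}\label{T:rank}
A typical $f\in\Lip_1(X,\R^m)$ satisfies $\rk f=\min\{m,d_\mu\}$ almost everywhere.
\end{theorem}
\begin{proof}
The inequality ``$\le$'' holds for every $f$. By \ref{D:weak}, each functional $f\mapsto\|\partial_jf\|_{L^2(\mu)}$ is lower semi-continuous on $\mathcal X$. Let $\mathcal C$ be the residual set of their common continuity points. Weak convergence and convergence of norms imply strong convergence, so
\begin{equation}\label{E:strong}
g_n\to f\in\mathcal C\quad\Longrightarrow\quad\partial_jg_n\to\partial_jf\ \text{ in }L^2(\mu)\text{ for every }j.
\end{equation}
Along a subsequence these convergences hold a.e., and then $\liminf_n\rk g_n\geq\rk f$ a.e. By Fatou's lemma, $\Phi(f)=\int\rk f\,d\mu$ is lower semi-continuous on $\mathcal C$. The continuity points of $\Phi_{|\mathcal C}$ are residual in $\mathcal C$, and hence in $\mathcal X$. Let $f$ be one of them.

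Suppose that $\rk f=r<\min\{m,d_\mu\}$ on a Borel set $A$ of positive measure. Shrinking $A$, we find indices $i_1,\dots,i_r$ such that $\partial_{i_1}f,\dots,\partial_{i_r}f$ are independent on $A$. Shrinking it again and using Lemma \ref{L:rank}, we find a Lipschitz map $\varphi$ and indices $j_0,\dots,j_r$ such that $\partial_{j_0}\varphi,\dots,\partial_{j_r}\varphi$ are independent on $A$. After a coordinate projection and a last shrinking, $\varphi$ takes values in $\R^{r+1}\subset\R^m$.

For each $n$, apply Proposition \ref{P:squash} with $d=r$ and $\eps=1/n$. Call the resulting map $F_n$ and the union of the compact sets $E^n$. On each compact piece, let $e^n$ be a constant unit normal to the corresponding $r$-plane. By \ref{D:loc}, at almost every point of $E^n$ all vectors $\partial_jF_n$ lie in an $r$-dimensional subspace orthogonal to $e^n$. So there is a Borel field of unit vectors $(w_0,\dots,w_r)$ such that $\partial=\sum_lw_l\partial_{j_l}$ satisfies $\partial F_n=0$ a.e.\ on $E^n$. Also $\partial\varphi\neq0$ there.

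Lemma \ref{L:rigid} now gives $g_n\in\mathcal C$ with $\|g_n-F_n\|_\infty<1/n$ and the following property. On all of $E^n$ but measure $1/n$, one of the two vectors $\pm\partial g_n/|\partial g_n|$ is within $1/n$ of $e^n$. Call it $v_n$, and note that $v_n\in\tau_{g_n}$. Both $F_n$ and $g_n$ converge to $f$. By \eqref{E:strong}, along a subsequence we have, a.e.\ on $A$,
\begin{align*}
|\partial_{i_1}g_n\wedge\dots\wedge\partial_{i_r}g_n\wedge v_n|
&=|\partial_{i_1}F_n\wedge\dots\wedge\partial_{i_r}F_n\wedge e^n|+o(1)\\
&=|\partial_{i_1}F_n\wedge\dots\wedge\partial_{i_r}F_n|+o(1)
\to|\partial_{i_1}f\wedge\dots\wedge\partial_{i_r}f|>0.
\end{align*}
(For $r=0$ the empty product is $1$.) Along a further subsequence, therefore, $\liminf_n\rk g_n\geq\rk f+\mathbf 1_A$ a.e.\ on $X$. Fatou's lemma gives $\liminf_n\Phi(g_n)\geq\Phi(f)+\mu(A)$, which contradicts the choice of $f$.
\end{proof}

\section{Rectifiability and the critical Hausdorff measure}\label{S:rect}

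The last ingredient of Theorem \ref{T:main} is that a chart of full rank with countable fibres is biLipschitz on pieces. Injectivity lets us carry out the whole analysis in $\R^d$, so that no doubling or density assumption on $\mu$ is needed.

\subsection{A constancy lemma}

The following is a variant of Allard's strong constancy lemma \cite{All}, proved as in \cite{DR}.

\begin{lemma}\label{L:const}
Let $u_j\colon B(0,2)\subset\R^d\to[0,1]$ be measurable and satisfy $\nabla u_j=\alpha_j+\Div\Theta_j$ in distributions, where $\alpha_j$ and $\Theta_j$ are vector and matrix valued measures whose total variations tend to $0$. Then a subsequence of $(u_j)$ converges in $L^1(B(0,1))$ to a constant.
\end{lemma}
\begin{proof}
Mollifying at sufficiently small scales, we may assume that all objects are smooth on $B(0,3/2)$. A subsequence converges weakly$^*$ to a function with zero gradient, that is, to a constant $c$. Take $\zeta\in C_c^\infty(B(0,3/2))$ equal to $1$ on $B(0,1)$. Let $k\in L^1_{\rm loc}$ be the gradient of the fundamental solution of the Laplacian, so that $w=k*\nabla w$ for $w\in C_c^\infty$. Then
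\[
\zeta(u_j-c)=k*\big((u_j-c)\nabla\zeta\big)+k*(\zeta\alpha_j-\Theta_j\nabla\zeta)+k*\Div(\zeta\Theta_j).
\]
The first term tends to $0$ pointwise and the second in $L^1_{\rm loc}$. The third is a sum of second order Riesz transforms of the entries of $\zeta\Theta_j$, so it tends to $0$ in measure by the weak $(1,1)$ inequality. Thus $u_j\to c$ in measure on $B(0,1)$, and also in $L^1$ by boundedness.
\end{proof}

\subsection{Charts with countable fibres}

\begin{theorem}\label{T:rect}
Let $d\geq1$, let $\varphi\colon X\to\R^d$ be Lipschitz and let $B\subset X$ be Borel. Suppose that $\rk\varphi=d$ a.e.\ on $B$ and that $\varphi_{|B}$ has countable fibres. Then $\mu$-almost all of $B$ is covered by countably many compact sets on which $\varphi$ is biLipschitz, and $\mu_{|B}$ is $d$-rectifiable.
\end{theorem}
\begin{proof}
By Lemma \ref{L:ac}, $\varphi_\#(\mu_{|B})\ll\Le^d$. Hence $\mu_{|B}\ll\Ha^d$, and only the covering needs proof. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, $B$ is a countable union of Borel sets on which $\varphi$ is injective. By Lemma \ref{L:rank} and inner regularity, we may thus replace $B$ by a compact set $K$ on which $\varphi$ is injective, and such that $\mu_{|K}$ has representations $\eta_1,\dots,\eta_d$ in the $\varphi$-directions of independent cones $C_1,\dots,C_d$. We may assume that $\Lip(\varphi)\le1$ and, by restriction, that all fragments lie in $K$. Put $A=\varphi(K)$ and let $\psi\colon A\to K$ be the continuous inverse of $\varphi$. Functions on $A$ are extended by zero to $\R^d$.

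\emph{Step 1: filling the gaps.} For a Lipschitz map $u$ on $K$, let $u_\gamma$ be the extension of $u\circ\gamma$ to $\R$ that is affine on the bounded gaps of $\dom\gamma$ and constant on the unbounded ones. For a bounded Borel function $a$ on $\Gamma\times[-1,2]$, let $[a]_i$ be the image of $a\cdot(\eta_i\times\Le^1)$ under $(\gamma,t)\mapsto\varphi_\gamma(t)$. Put $\omega_n(\gamma,t)=(1-n\dist(t,\dom\gamma))^+$ and
\[
\nu=\sum_i[1]_i,\qquad\nu_n=\sum_i[\omega_n-\mathbf 1_{\dom\gamma}]_i,\qquad M_i=[\mathbf 1_{\dom\gamma}\,\varphi_\gamma']_i.
\]
The measures $\nu_n$ decrease and their masses tend to $0$. For Lipschitz $v\colon K\to[0,1]$, the vector measure $T_i=[\omega_nv_\gamma\varphi_\gamma']_i$ satisfies
\begin{equation}\label{E:div}
|\Div T_i|\le(n+\Lip(v))\,\nu,\qquad|T_i-(v\circ\psi)M_i|\le\nu_n.
\end{equation}
The first inequality follows from integration by parts in $t$, which gives $\Div T_i=[(\omega_nv_\gamma)']_i$. The second holds because $v_\gamma(t)=v(\psi(\varphi_\gamma(t)))$ for $t\in\dom\gamma$. This is where injectivity is used.

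The measure $M_i$ takes values in $C_i$, and $|M_i|$ has the same null sets as $\varphi_\#\beta_{\eta_i}$. So $\varphi_\#(\mu_{|K})$ is absolutely continuous with respect to both $|M_i|$ and $\Le^d$. By Lebesgue differentiation, $\varphi_\#(\mu_{|K})$-almost every $x$ is a density point of $A$ at which, for some $\xi_i\in C_i\setminus\{0\}$ and as $s\to0$,
\begin{equation}\label{E:good}
\begin{gathered}
|M_i-\xi_i\Le^d|(B(x,s))=o(s^d),\qquad\nu(B(x,s))=O(s^d),\\
\lim_{n\to\infty}\limsup_{s\to0}s^{-d}\nu_n(B(x,s))=0.
\end{gathered}
\end{equation}
Fix such a point $x\in A$. The vectors $\xi_1,\dots,\xi_d$ form a basis of $\R^d$.

\emph{Step 2: slowly varying functions are almost constant.} Suppose that $s_j\to0$ and that $v_j\colon K\to[0,1]$ satisfy $s_j\Lip(v_j)\to0$. Put $u_j(y)=(v_j\circ\psi)(x+s_jy)$ and choose $n_j\to\infty$ with $n_js_j\to0$. Form $T_i$ with $v_j$ and $n_j$, push it forward by $y\mapsto(y-x)/s_j$, and divide by $s_j^d$. Call the result $T_i^j$. By \eqref{E:div}, \eqref{E:good} and the monotonicity of $\nu_n$,
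\[
|\Div T^j_i|(B(0,2))\le s_j(n_j+\Lip(v_j))\frac{\nu(B(x,2s_j))}{s_j^d}\to0,\qquad|T_i^j-u_j\xi_i\Le^d|(B(0,2))\to0.
\]
Since $\langle\xi_i,\nabla u_j\rangle=\Div T_i^j+\Div(u_j\xi_i\Le^d-T_i^j)$ for each $i$, Lemma \ref{L:const} applies to $(u_j)$.

Put $\theta=2^{-d-2}$. Arguing by contradiction, we obtain $\Lambda\in\N$ such that for all $s<1/\Lambda$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $A$ fills at least the proportion $1-\theta/2$ of $B(x,s)$;
\item if $v\colon K\to[0,1]$ is $(\Lambda s)^{-1}$-Lipschitz, then one of the sets $\{v\circ\psi=0\}$ and $\{v\circ\psi=1\}$ fills less than the proportion $\theta/2$ of $B(x,s)$.
\end{enumerate}

\emph{Step 3: chaining.} As is usual for maps into metric spaces \cite{Amb}, we test with a distance function. For $s<1/\Lambda$, let $R_x(s)$ be the least $t\geq0$ such that $\{y\in A:\varrho(\psi(y),\psi(x))\le t\}$ fills at least the proportion $1-\theta$ of $B(x,s)$. By (a) and the continuity of $\psi$, it is finite and tends to $0$ with $s$. Apply (b) to
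\[
v=\min\Big\{1,\frac{(\varrho(\cdot,\psi(x))-R_x(s/2))^+}{\Lambda s}\Big\}.
\]
The set $\{v\circ\psi=0\}$ fills at least the proportion $2^{-d}(1-\theta)\geq\theta/2$ of $B(x,s)$. So $\{v\circ\psi=1\}$ fills less than $\theta/2$, and (a) gives $R_x(s)\le R_x(s/2)+\Lambda s$. Iterating,
\begin{equation}\label{E:R}
R_x(s)\le2\Lambda s\qquad\text{for all }s<1/\Lambda.
\end{equation}

Let $A_\Lambda$ be the set of $x\in A$ satisfying \eqref{E:R}. Take $x,y\in A_\Lambda$ with $0<s=|x-y|<1/\Lambda$. The intersection $B(x,s)\cap B(y,s)$ fills at least the proportion $2^{-d}>2\theta$ of each ball. It therefore contains a point of $A$ whose image under $\psi$ is within $2\Lambda s$ of both $\psi(x)$ and $\psi(y)$. Thus $\varrho(\psi(x),\psi(y))\le4\Lambda|x-y|$. As $K$ is bounded, $\psi$ is Lipschitz on $A_\Lambda$, and hence on its closure. The compact sets $\psi(\overline{A_\Lambda})$, $\Lambda\in\N$, cover almost all of $K$.
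\end{proof}

\begin{remark}\label{R:eil}
If $N$ has $\sigma$-finite $\Ha^d$ measure and $p\colon N\to\R^d$ is Lipschitz, then $\Le^d$-almost every fibre of $p$ is countable, by Eilenberg's inequality \cite[2.10.25]{F}. Together with Lemma \ref{L:ac}, Theorem \ref{T:rect} therefore recovers \cite[Theorem 1.1]{BW}.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $d<m$, let $S^{(d)}$ be the set from Theorem \ref{T:upper} with $V=\R^m$. Let $S_d$ be a $\sigma$-compact subset of full measure in $S^{(d)}\cap S^{(m-1)}\cap\{d_\mu=d\}$, and let $S_m$ be such a subset of $\{d_\mu\geq m\}$. Theorem \ref{T:upper} gives \ref{M:dim}, \ref{M:inj} and the statement on gauges, the case $d=m$ being trivial. By Theorem \ref{T:rank}, typically $\rk f=d$ a.e.\ on $S_d$, and Lemma \ref{L:ac} gives \ref{M:ac}.

We show that every $f$ with these properties satisfies \ref{M:rect}. For $d=0$ this follows from injectivity. For $1\le d<m$, split almost all of $S_d\cap f^{-1}(N)$ into finitely many Borel sets $B$, on each of which $\varphi=p\circ f$ has rank $d$ for some coordinate projection $p\colon\R^m\to\R^d$. By Remark \ref{R:eil}, the fibres of $p_{|N}$ are countable outside an $\Le^d$-null Borel set $Y$. By Lemma \ref{L:ac}, $\mu(B\cap\varphi^{-1}(Y))=0$. Since $f$ is injective on $B$, the map $\varphi$ has countable fibres on $B\setminus\varphi^{-1}(Y)$, and Theorem \ref{T:rect} applies.
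\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Let $k=\min\{m,\dim_T\mu\}$, which is the largest $d$ with $\mu(S_d)>0$. Theorem \ref{T:main} gives $\dim_Hf_\#\mu=k$ for a typical $f$. Suppose that $k\geq1$. The set of $f$ for which $f_\#\mu$ lives on an $\Ha^k$-null set equals
\[
\bigcap_n\{f:\text{there is a compact $E$ with }\mu(X\setminus E)<2^{-n}\text{ and }\Ha^k_\infty(f(E))<2^{-n}\}.
\]
It is a $G_\delta$ set, and it is meagre by Theorem \ref{T:main}\ref{M:ac}. By Baire's theorem it is nowhere dense, which proves (i).

For (ii), let $\mu$ be a finite measure with the same null sets as $\Ha^n_{|E}$. Almost all of $E$ is covered by countably many biLipschitz images of compact subsets of $\R^n$ \cite[Lemma 4]{K94}. Fubini's theorem then gives $d_\mu\geq n$ a.e., and Theorem \ref{T:main}\ref{M:ac} applies.
\end{proof}

\section{Non-Euclidean targets}\label{S:targets}

We finally show that condition \eqref{E:proj} cannot be dropped. The geometric reason is that a $1$-Lipschitz map which merges two parallel planes, while almost preserving each of them, must resemble a projection of norm one.

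\begin{proposition}\label{P:obstruction}
Let $W\oplus Y$ be a subspace of $V$ with $\dim W=d\geq1$, and suppose that
\begin{equation}\label{E:noproj}
\text{for every non-zero $v\in W\oplus Y$ there is $w\in W$ with $\|w-v\|<\|w\|$.}
\end{equation}
Let $Q$ be the closed unit ball of $W$, and let $\nu$ be a probability measure on a compact purely $1$-unrectifiable set $D\subset Y$. Equip $X=Q+D\subset V$ with $\mu=\Le^d_{|Q}\times\nu$. Then $\dim_T\mu\le d$, and every $f\in\Lip_1(X,V)$ sufficiently close to the inclusion is biLipschitz on a compact set of positive $\mu$-measure.
\end{proposition}
\begin{proof}
Since $D$ is purely $1$-unrectifiable, every fragment in $X$ satisfies $\gamma'\in W$ a.e. Let $F\colon X\to\R^n$ be Lipschitz and extend it to $V$. By the theorems of Rademacher and Fubini, $F$ has a derivative $D_WF(x)$ along $W$ at $\mu$-almost every $x$. On the set of these points, $x\mapsto D_WF(x)(W)$ is a weak tangent field for $F$. Hence $\rk F\le d$ a.e., and so $\dim_T\mu\le d$.

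By \eqref{E:noproj} and compactness, there are $\kappa>0$ and non-zero $w_1,\dots,w_n\in W$ such that every unit vector $v\in W\oplus Y$ satisfies $\|w_j-v\|\le\|w_j\|-2\kappa$ for some $j$. Choose $T_j\in V^*$ of norm one with $T_jw_j=\|w_j\|$. Fix $t_0>0$ with $t_0\|w_j\|\le1/2$ for all $j$.

Let $f\in\Lip_1(X,V)$ be within $\eps<t_0/4$ of the inclusion. Along each segment of $X$ parallel to $w_j$, the function $t\mapsto t\|w_j\|-T_jf(x+tw_j)$ is non-decreasing and increases by at most $2\eps$ in total. By the rising sun lemma, the set of $t$ at which some right difference quotient exceeds $\kappa$ has length at most $2\eps/\kappa$. Let $G$ be the compact set of $x\in\frac12Q+D$ such that
\[
T_j\big(f(x+tw_j)-f(x)\big)\geq t(\|w_j\|-\kappa)\qquad\text{for all $j$ and all }0\le t\le t_0.
\]
By Fubini's theorem, $\mu(G)>0$ once $\eps$ is small enough.

Let $x,y\in G$ be distinct and put $t=\|y-x\|$. If $t>t_0$, then $\|\Delta f\|\geq t-2\eps\geq t/2$. Otherwise choose $j$ corresponding to $v=(y-x)/t$. Then
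\[
t(\|w_j\|-\kappa)\le\|f(x+tw_j)-f(y)\|+\|\Delta f\|\le t\|w_j-v\|+\|\Delta f\|\le t(\|w_j\|-2\kappa)+\|\Delta f\|.
\]
So $\|\Delta f\|\geq\kappa t$, and $f$ is biLipschitz on $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:targets}]
If $d\geq\dim V$, then (i) is trivial. In the other cases of (ii), condition \eqref{E:proj} holds and Theorem \ref{T:upper} gives (i).

Suppose that (ii) fails. The parallelogram law fails for some pair of vectors, so $V$ has a non-Euclidean subspace $Z$ of dimension $d+1\geq3$. We use the hyperplane form of the Blaschke--Kakutani theorem \cite{J}: a normed space of finite dimension at least three, in which every hyperplane is the range of a projection of norm one, is Euclidean. Let $W$ be a hyperplane of $Z$ admitting no such projection, and let $Y$ be a complementary line in $Z$. For $v\in Z\setminus W$, the projection onto $W$ along $v$ has norm greater than one, which gives $w\in W$ with $\|w-v\|<\|w\|$. For non-zero $v\in W$ take $w=v$. Thus \eqref{E:noproj} holds.

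Identify $Y$ with $\R$. Let $\nu$ be the law of $\sum_n\epsilon_n2^{-n}$, where $n$ runs over the non-squares and the $\epsilon_n\in\{0,1\}$ are independent and uniform. Its support $D$ is Lebesgue null, and $\nu(B(y,r))\le C_sr^s$ for every $s<1$. So in Proposition \ref{P:obstruction}, every set of positive $\mu$-measure has dimension $d+1$. Therefore $\dim_T\mu\le d$, while $\dim_Hf_\#\mu\geq d+1$ on a non-empty open subset of $\Lip_1(X,V)$.
\end{proof}

By \cite{B,BW}, a typical $1$-Lipschitz map into a Euclidean space sends a purely $n$-unrectifiable set of finite $\Ha^n$ measure to an $\Ha^n$-null set. This too depends on the norm of the target.

\begin{corollary}\label{C:linfty}
There is a compact, Ahlfors $3$-regular, purely $3$-unrectifiable set $X\subset\ell_\infty^4$ such that $\Ha^3(f(X))>0$ for every $f\in\Lip_1(X,\ell_\infty^4)$ sufficiently close to the inclusion.
\end{corollary}
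\begin{proof}
Take pairwise non-parallel unit vectors $u_1,\dots,u_4\in\R^2$ and let $W$ be the range of $y\mapsto(\langle y,u_i\rangle)_{i=1}^4$. The image $w_i$ of $u_i$ has $i$-th coordinate $1$, and its other coordinates have modulus less than $1$. If $v\in\ell_\infty^4$ has $v_i\neq0$, then $w=t\operatorname{sgn}(v_i)w_i$ satisfies $\|w-v\|=t-|v_i|<\|w\|$ for large $t$. So \eqref{E:noproj} holds for any complement $Y$ of $W$.

Let $D\subset Y$ be the four-corner Cantor set with its natural measure $\nu$, and apply Proposition \ref{P:obstruction}. The measure $\mu$ is Ahlfors $3$-regular, hence comparable to $\Ha^3_{|X}$. Since $\dim_T\mu\le2$, the set $X$ is purely $3$-unrectifiable. A map that is biLipschitz on a set of positive $\mu$-measure has an image of positive $\Ha^3$ measure.
\end{proof}

\end{document}
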